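\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\so}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title{Reduction of elliptic surfaces with multiple fibers}
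\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Shafarevich conjecture over number fields for polarized minimal surfaces of Kodaira dimension $1$ and irregularity $0$ which are not simply connected. There is no restriction on the geometric genus or on the singular fibers.
We also prove it for simply connected elliptic surfaces with two multiple fibers, one of which has smooth support and multiplicity at least $6$.
The proof combines the Subspace Theorem with an analysis of the degenerations of the twisted cohomology of a Weierstrass fibration.
\end{abstract}

\maketitle

\section{Introduction}

Faltings \cite{Fal} proved that a number field carries only finitely many curves of given genus at least $2$, and only finitely many polarized abelian varieties of given dimension and degree, with good reduction outside a given finite set of places.
The same finiteness is expected for polarized minimal varieties with a given Hilbert polynomial, and it is called the Shafarevich conjecture for these varieties (see \cite{JL} for its relation to the Lang--Vojta conjecture).
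For surfaces of Kodaira dimension $0$ it is now known. Andr\'e \cite{And} treated K3 surfaces, and Takamatsu treated Enriques surfaces \cite{TakE} and bielliptic surfaces with a rational point \cite{TakB}.
For varieties of general type, Lawrence--Sawin \cite{LS} and Kr\"amer--Maculan \cite{KM1,KM2} obtained many cases by the method of Lawrence--Venkatesh \cite{LV}. Their arguments require a large Albanese variety.

In this paper we consider surfaces of Kodaira dimension $1$ whose Albanese variety is trivial. Our main result is as follows.

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Let $K$ be a number field, $S$ a finite set of places of $K$, and $\Phi$ a polynomial. Then the set
\[
\left\{(Y,L)\ \left|
\begin{array}{l}
Y\colon \textup{minimal surface over }K\textup{ with }\kappa(Y)=1\textup{ and }q(Y)=0,\\
Y(\C)\textup{ is not simply connected},\\
L\colon\textup{ample line bundle with Hilbert polynomial }\Phi,\\
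(Y,L)\textup{ has good reduction outside }S
\end{array}
\right.\right\}\Big/K\textup{-isom}
\]
is finite. The same holds if the second condition is replaced by the following one: $Y_{\C}$ has two multiple fibers, and one of them has smooth support and multiplicity at least $6$.
\end{theorem}

\begin{remark}
A minimal complex surface with $\kappa=1$ and $q=0$ has an elliptic fibration over $\Pro^1$. It is simply connected exactly when it has at most one multiple fiber, or two multiple fibers of coprime multiplicities (see \cite{FM}).
Thus the first assertion covers entire deformation classes, and these occur for every geometric genus.
We do not assume that the supports of the multiple fibers have good reduction, or that the singular fibers stay apart modulo primes outside $S$.
\end{remark}

\begin{remark}
Theorem \ref{mainintro} does not settle Kodaira dimension $1$ completely. We do not treat irregular surfaces or the remaining simply connected ones, which include those with a section. Unlike \cite{TakB}, we fix a polarization and work over number fields only. The proof is not effective.
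\end{remark}

The closest earlier result that we know is geometric. Oguiso and Viehweg \cite{OV} proved that a smooth projective family of minimal elliptic surfaces of Kodaira dimension $1$ over $\C^{\times}$, or over an elliptic curve, is isotrivial. Their paper already uses modular curves and covers of the base to study multiple fibers in families, as we do in Section \ref{secshaf}.

Our proof runs as follows. Place two multiple fibers over $t=0$ and $t=\infty$, and write the Jacobian as $y^2=x^3+f(t)x+g(t)$.
The multiple fibers rigidify this equation, so that good reduction makes the coefficients of $f$ and $g$ into $S$-integers. They also force the cohomology of the Jacobian, twisted by a Kummer character $t^{1/m}$, to be unramified outside $S$.

In Section \ref{secdio} we show that such integral points cannot be dense in a subvariety, provided that each divisor at infinity has a decomposition group of infinite index in the monodromy group.
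The idea of splitting the boundary in an \'etale cover goes back to Siegel. Corvaja and Zannier \cite{CZ} combined it with the Subspace Theorem, and Achenjang and Morrow \cite{AM} used it in higher dimension.

In Section \ref{secdeg}, which is the core of the paper, we verify this condition on an arbitrary subvariety, without computing any monodromy group. If the index were finite, the twisted holomorphic $2$-forms would split into forms exact inside a disc and forms exact outside it. A count of zeros over a non-archimedean field (Lemma \ref{zeros}) shows that there are too few exact forms.
We prove Theorem \ref{mainintro} in Section \ref{secshaf}.

\subsection*{Notations and Terminologies}
\begin{itemize}
\item Number fields are subfields of $\overline{\Q}\subset\C$. A finite set of places $S$ always contains the archimedean places, and $\so_{K,S}$ is the ring of $S$-integers.
\item A \emph{regular properly elliptic surface} is a smooth projective geometrically connected surface $Y$ in characteristic $0$ which is geometrically minimal and has $\kappa(Y)=1$ and $q(Y)=0$. For such a surface, $\chi(\so_Y)\geq1$.
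\item We write $|\cdot|$ for the complex absolute value and $\|\cdot\|$ for non-archimedean absolute values. We denote by $\Omega$ the completed algebraic closure of $\C((z))$.
\end{itemize}

\section{Integral points and decomposition groups}\label{secdio}

Let $K$ be a number field, and $Z\subset\A^N_K$ a geometrically integral closed subvariety of dimension $d\geq1$. Let $Z^\circ\subset Z$ be a smooth dense open subset, and $\V$ a lisse $\Q_\ell$-sheaf on $Z^\circ$.
Choose a smooth projective compactification $X$ of $Z^\circ$ with simple normal crossing boundary, such that $Z^\circ\to\Pro^N$ extends to $X$. Let $D$ be the pullback to $X$ of the hyperplane at infinity.

\begin{definition}
Let $\Gamma$ be the image of $\pi_1(Z^\circ_{\overline{K}})$ in the representation given by $\V$. For a geometric component $E$ of $D$, the \emph{decomposition group} $\Gamma_E\subset\Gamma$ is the image of a decomposition group of the valuation $\ord_E$.
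\end{definition}

Let $E^\circ\subset E_{\C}$ be any dense Zariski open subset which avoids the other boundary components. Then $\Gamma_E$ is the closure of the image of the fundamental group of a punctured tubular neighborhood of $E^\circ$.

\begin{prop}\label{dio}
Suppose that $[\Gamma:\Gamma_E]=\infty$ for every geometric component $E$ of $D$. Let $\Sigma$ be the set of points $x\in Z^\circ(K)\cap\so_{K,S}^N$ such that the Galois representation $\V_x$ is unramified outside $S$. Then $\Sigma$ is not Zariski dense in $Z$.
\end{prop}

\begin{proof}
We may enlarge $K$ and $S$ freely. Write $D=\sum\mu_EE$, and put $\mu=\sum\mu_E$ and $\nu=5\mu$. Note that $D$ is nef and $D^d>0$.
Choose a very ample divisor $A$ on $X$ such that $A-D$ and all $A+E$ are base point free. Choose $N_0$ so large that
\begin{equation}\label{N0}
\frac{\nu(1+\nu)^{d-1}(A^{d-1}\cdot E)}{N_0\,(d-1)!}<\frac{D^d}{2\,d!}\qquad\text{for all }E.
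\end{equation}

By the assumption, the arithmetic monodromy group of $\V$ has a finite quotient in which the image of each $\Gamma_E$ has index at least $N_0$ in the image of $\Gamma$.
Consider the corresponding Galois cover of $Z^\circ$. Its fibers over $\Sigma$ have bounded degree and are unramified outside $S$. By the Hermite--Minkowski theorem, we may assume that they are all split over $K$.
We may also assume that the geometric components of the cover and of its boundary are defined over $K$.
Let $\pi\colon X'\to X$ be the normalization of $X$ in one component of the cover, and let $\delta$ be its degree. Every point of $\Sigma$ lifts to $X'(K)$.

The set $\pi^{-1}(E)$ has at least $N_0$ irreducible components, and the Galois group permutes them transitively.
They are pairwise disjoint. Indeed, the boundary of $X$ has simple normal crossings, so each analytic germ of $X'$ is dominated by a Kummer cover of a polydisc, in which the preimage of $E$ is irreducible or empty.
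Hence $\pi^*E$ is a sum of disjoint effective Cartier divisors $E'$, each of degree at most $\delta/N_0$ over $E$.

Put $W_k=H^0(X',k\pi^*D)$ and $M=\dim W_k$, so that $M=\delta D^dk^d/d!+O(k^{d-1})$. We have $\so_{E'}(E')=\so_{E'}(\pi^*E)$. Therefore the codimension of $H^0(X',k\pi^*D-\nu kE')$ in $W_k$ is at most
\begin{align*}
\sum_{0\leq i<\nu k}h^0\bigl(E',\pi^*(kD-iE)\bigr)
&\leq\nu k\,h^0\bigl(E',(1+\nu)k\pi^*A\bigr)\\
&\leq\frac{\delta\nu(1+\nu)^{d-1}(A^{d-1}\cdot E)}{N_0\,(d-1)!}k^d+O(k^{d-1}).
\end{align*}
By \eqref{N0}, we can fix $k$ such that this is at most $M/2$ for every $E'$. Thus $W_k$ has a basis $\mathcal{B}_{E'}$ at least half of whose members vanish on $\nu kE'$.

We write $\lambda_{\bullet,v}$ for local Weil functions and $h$ for the height attached to $\pi^*D$. The Subspace Theorem, in the form given in \cite[\S2]{RV}, says that
\[
\sum_{v\in S}\max_{E'}\sum_{\sigma\in\mathcal{B}_{E'}}\lambda_{\operatorname{div}\sigma,v}(x)\leq(M+1)k\,h(x)+O(1)
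\]
for all $x\in X'(K)$ outside a proper closed subset.
The inner sum is at least $\frac12M\nu k\,\lambda_{E',v}(x)-O(1)$. Since the divisors $E'$ over a given $E$ are disjoint, we have $\lambda_{\pi^*D,v}\leq\mu\max_{E'}\lambda_{E',v}+O(1)$.
If $\pi(x)\in\Sigma$, then integrality gives $\sum_{v\in S}\lambda_{\pi^*D,v}(x)=h(x)+O(1)$. We obtain
\[
\tfrac52M\,h(x)\leq(M+1)h(x)+O(1).
\]
So $h(x)$, which is the height of $\pi(x)$ in $\Pro^N$, is bounded. Northcott's theorem completes the proof.
\end{proof}

\section{Degenerations of Weierstrass fibrations}\label{secdeg}

Fix an integer $n\geq1$ and a rational number $c$ with $0<c<1$. Let $W_n\subset\A^{10n+2}$ be the open set of pairs of polynomials
\[
f=f_0+\dots+f_{4n}t^{4n},\qquad g=g_0+\dots+g_{6n}t^{6n}
\]
which satisfy the following conditions.
\begin{itemize}
\item The discriminant $\Delta=4f^3+27g^2$ is not identically zero.
\item At every point $t_0$, we have $\sigma(t_0):=\min(\frac14\ord_{t_0}f,\frac16\ord_{t_0}g)<1$.
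\item We have $(f_0,g_0)\neq(0,0)$ and $(f_{4n},g_{6n})\neq(0,0)$.
\end{itemize}
In other words, $y^2=x^3+fx+g$ is a minimal Weierstrass fibration over $\Pro^1$ which is semistable at $0$ and $\infty$.

Let $(f,g)\in W_n(\C)$, and let $\iota\colon C^\circ\to\Pro^1$ be the complement of $0$, $\infty$ and the zeros of $\Delta$. Let $\cH$ be the local system on $C^\circ$ formed by the first cohomology of the fibers. Let $\cK$ be the Kummer local system for which $t^c$ is a single-valued holomorphic section of $\cK\otimes\so$. We put
\[
\cF=\iota_*(\cH\otimes\cK),\qquad V=H^1(\Pro^1,\cF).
\]
Let $m$ be the denominator of $c$, and let $J'$ be the minimal elliptic surface obtained by the substitution $t=\tau^m$.
By \cite{Zuc}, $V$ is a polarized complex Hodge structure of weight $2$. Up to classes of fiber components, it is an eigenspace of $\mu_m$ on $H^2(J',\C)$.
Put $\omega=dx/y$. The holomorphic $2$-forms on $J'$ are spanned by $\tau^k\omega\,d\tau/\tau$ with $0<k<mn$. Hence
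\[
F^2V=\Bigl\{\Psi_p:=t^cp(t)\,\omega\,\frac{dt}{t}\ \Bigm|\ p\in\C[t],\ \deg p<n\Bigr\}.
\]
The substitution $t\mapsto1/t$ preserves this setting and replaces $c$ by $1-c$.

For $(f,g)\in W_n(\Omega)$ and a closed disc $\xi\subset\Omega$, we put
\[
\varphi(\xi)=\max\bigl(\|f\|_\xi^{1/4},\|g\|_\xi^{1/6}\bigr),
\]
where $\|\cdot\|_\xi$ is the Gauss norm. For $\xi=\{\|t\|\leq\rho\}$ we write $\varphi(\rho)$.
By the \emph{slope} of a positive function of the radius $\rho$, we mean the derivative of its logarithm with respect to $\log\rho$. The slope of $\varphi(\rho)$ is a non-decreasing step function, which equals $0$ for small $\rho$ and $n$ for large $\rho$.

\begin{definition}\label{nondeg}
We call $(f,g)\in W_n(\Omega)$ \emph{non-degenerate} if the following hold after a substitution $(f,g)\mapsto(\beta^4f(\alpha t),\beta^6g(\alpha t))$ with $\alpha,\beta\in\Omega^\times$.
\begin{enumerate}
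\item $\varphi(\rho)=\max(1,\rho^n)$ for all $\rho$.
\item The first and the last non-zero coefficients of $\Delta$ have absolute value $1$.
\end{enumerate}
\end{definition}

This condition depends only on the valuations of the coefficients of $f$, $g$ and $\Delta$. So it also makes sense along a divisor. The goal of this section is the following.

\begin{prop}\label{degenerate}
Let $Z^\circ\subset W_n$ be a smooth connected complex subvariety over which the zeros of $\Delta$, together with $0$ and $\infty$, form a finite \'etale cover. Let $X$ be a smooth compactification of $Z^\circ$, and $E$ a boundary divisor along which $(f,g)$ is degenerate.
Let $G$ be the Zariski closure of the monodromy group of $V$ on $Z^\circ$. Then the Zariski closure of the decomposition group of $E$ does not contain the identity component $G^0$.
\end{prop}

We first study primitives of the forms $\Psi_p$. Write $'$ for $d/dt$, and put
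\[
u=\frac{\Delta'}{12\Delta},\qquad\kappa=\frac{3(3gf'-2fg')}{2\Delta}.
\]
The Gauss--Manin connection is given by
\[
\nabla_{d/dt}\,\omega=-u\,\omega+\kappa\,x\omega,\qquad\nabla_{d/dt}(x\omega)=\tfrac13f\kappa\,\omega+u\,x\omega.
\]
Therefore $\eta=t^c(a+bx)\omega$ satisfies $\nabla\eta=\Psi_p$ if and only if
\begin{align}
a'+\Bigl(\frac ct-u\Bigr)a+\frac{f\kappa}{3}\,b&=\frac pt,\label{ode1}\\
b'+\Bigl(\frac ct+u\Bigr)b+\kappa\,a&=0.\label{ode2}
\end{align}

\begin{lemma}\label{primitive}
Let $(f,g)\in W_n(\C)$ and $\mathbb{D}=\{|t|<R\}$. Suppose that $\Psi_p=\nabla\eta$ on $\mathbb{D}\cap C^\circ$, where $\eta=t^c(a+bx)\omega$. Then the following hold.
\begin{enumerate}
\item $\eta=\int_0^t\Psi_p$.
\item The functions $a$ and $b$ are holomorphic on $\mathbb{D}$, and $a$ vanishes at the common zeros of $f$ and $g$ in $\mathbb{D}$.
\item If the fiber over $t_0\in\mathbb{D}\setminus\{0\}$ is nodal, then the period of $\eta$ on its vanishing cycle tends to $0$ as $t\to t_0$.
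\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0\in\mathbb{D}$ and $\sigma=\sigma(t_0)$. Rescaling $x$ by $(t-t_0)^{2\sigma}$ gives a family with semistable limit. So, on sectors and for every $\varepsilon>0$, the periods of $\omega$ are $O(|t-t_0|^{-\sigma-\varepsilon})$ and those of $x\omega$ are $O(|t-t_0|^{\sigma-\varepsilon})$.
Since $\sigma<1$ and $c>0$, the integral $\int_{t_0}^t\Psi_p$ converges and is a single-valued primitive near $t_0$. It differs from $\eta$ by a flat section which is invariant under the local monodromy.
This flat section is zero if $t_0=0$ or $\sigma>0$. At a nodal fiber, it is zero on the vanishing cycle. This proves (1) and (3).

By Legendre's relation, $t^ca$ and $t^cb$ are constant multiples of the cup products $(\eta,x\omega)$ and $(\eta,\omega)$.
If $\sigma=0$, then $a$ and $b$ are $O(|t-t_0|^{-2\varepsilon})$. If $\sigma>0$, then $a=O(|t-t_0|^{1-2\varepsilon})$ and $b=O(|t-t_0|^{1-2\sigma-2\varepsilon})$. As $1-2\sigma>-1$, we obtain (2).
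\end{proof}

\begin{lemma}\label{zeros}
Let $(f,g)\in W_n(\Omega)$ and $0\neq p\in\Omega[t]$. Suppose that \eqref{ode1} and \eqref{ode2} have a solution $(a,b)$ which is analytic on the disc $\|t\|<\rho_0$, and that $a$ vanishes at the common zeros of $f$ and $g$ in this disc.
If $\varphi$ has slope $s>0$ just below $\rho_0$, then $\deg p>s$.
\end{lemma}

\begin{proof}
All closed discs below lie in $\{\|t\|<\rho_0\}$ and have radii in $\|\Omega^\times\|$. Let $\xi$ be such a disc, of radius $\rho$. Logarithmic derivatives have $\xi$-norm at most $1/\rho$. If $fg=0$ then $\kappa=0$, and otherwise
\begin{equation}\label{kappa}
\kappa=\frac{f}{18g}\Bigl(\log\frac{f^3}{\Delta}\Bigr)'=-\frac{3g}{8f^2}\Bigl(\log\frac{g^2}{\Delta}\Bigr)'.
\end{equation}
It follows that
\begin{equation}\label{bounds}
\|c/t\|_\xi\leq\rho^{-1},\qquad\|u\|_\xi\leq\rho^{-1},\qquad\|\kappa\|_\xi\leq\rho^{-1}\varphi(\xi)^{-2}.
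\end{equation}
Let $n_\xi$ be the number of zeros of $a$ in $\xi$, and let $s_\xi$ be the slope of $\varphi$ on the discs slightly larger than $\xi$.

\emph{Step 1.} Call $\xi$ \emph{bad} if
\[
\|b\|_\xi\,\varphi(\xi)<\|a\|_\xi/\varphi(\xi),\qquad s_\xi>0,\qquad n_\xi\leq s_\xi.
\]
We claim that there is no bad disc.
Suppose that $\xi$ is bad. By \eqref{ode2} we have $\|\kappa a\|_\xi\leq\|b\|_\xi/\rho$, so the last inequality in \eqref{bounds} is strict.
Choose a coordinate in which $\xi$ is the unit disc, rescale $(f,g)$ so that $\varphi(\xi)=1$, and reduce modulo the maximal ideal. We get $3\bar g\bar f'-2\bar f\bar g'=0$.
Hence $\bar f^3$ and $\bar g^2$ are constant multiples of one non-zero polynomial $H$, and $s_\xi=\frac1{12}\deg H$.

For each residue disc $i$ of $\xi$, let $n_i$ be the number of zeros of $a$ in it. The slope of $\varphi$ just inside its boundary is $s_i=\frac1{12}\ord_iH$.
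We have $\sum n_i=n_\xi\leq s_\xi=\sum s_i$. So some residue disc has $s_i>0$ and $n_i\leq s_i$.
It contains a zero $t_0$ of one of $f$, $g$ which is not identically zero.

Now shrink a disc centered at $t_0$, starting from the boundary of this residue disc, until the slope of $\varphi$ or the number of zeros of $a$ is about to change.
During this process $\|a\|/\varphi$ does not decrease and $\|b\|\varphi$ does not increase. If the process stops at a positive radius, we thus reach a smaller bad disc, and we repeat the argument.
There are only finitely many discs in $\xi$ at which it can stop. So eventually no change occurs at all.
Then $\sigma(t_0)=s_i>0$ and $\ord_{t_0}a=n_i\leq\sigma(t_0)<1$. Thus $t_0$ is a common zero of $f$ and $g$ with $a(t_0)\neq0$, contrary to the assumption. This proves the claim.

\emph{Step 2.} Put $N(\rho)=\max(\|a\|_\rho/\varphi(\rho),\|b\|_\rho\varphi(\rho))$, which is positive because $p\neq0$.
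Choose an open interval $I$ of radii on which $\varphi$ has slope $s$ and $N$ has constant slope $e$. We may assume that those of $a,b,f,g,\Delta,\kappa,p$ which are not identically zero have no zero or pole with absolute value in $I$.
We have $e>0$. Indeed, if $N=\|b\|\varphi$ at some radius in $I$, then $e\geq s$. Otherwise $e=n_\xi-s$ for the discs $\xi$ in question, and this is positive by Step 1.

We shall show that $\|p\|_\rho=N(\rho)\varphi(\rho)$ for $\rho\in I\cap\|\Omega^\times\|$. After rescaling, we may assume that $\rho=\varphi(\rho)=N(\rho)=1$. Then $\|p\|_1\leq1$ by \eqref{ode1} and \eqref{bounds}.
By the choice of $I$, the reductions are monomials
\begin{gather*}
\bar a=a_*t^{e+s},\quad\bar b=b_*t^{e-s},\quad\bar f=f_*t^{4s},\quad\bar g=g_*t^{6s},\\
\bar u=u_*t^{-1},\quad\bar\kappa=\kappa_*t^{-2s-1},
\end{gather*}
with $(a_*,b_*)\neq(0,0)$. If $\|p\|_1<1$, then \eqref{ode1} and \eqref{ode2} say that $(a_*,b_*)$ is killed by $e+c+R$, where
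\[
R=\begin{pmatrix}s-u_*&f_*\kappa_*/3\\ \kappa_*&u_*-s\end{pmatrix}.
\]
The matrix $R$ is nilpotent. Indeed, if $\bar\Delta\neq0$, then $u_*=s$ and $\kappa_*=0$. If $\bar\Delta=0$, then $4f_*^3=-27g_*^2\neq0$, and \eqref{kappa} gives $\kappa_*=2f_*(s-u_*)/(3g_*)$, so that $\det R=0$.
Since $e+c>0$, this is a contradiction.

Therefore $\|p\|_\rho$ has slope $e+s>s$ on $I$, and so $\deg p>s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degenerate}]
Suppose that the Zariski closure of the decomposition group contains $G^0$.
Choose a rational function $z$ with $\ord_Ez=1$. Choose a dense open subset $E^\circ\subset E$ along which $z$ is a local equation of the boundary, and along which each non-zero coefficient of $f$, $g$, $\Delta$ is a unit times a power of $z$. Let $\mathcal{N}$ be a small punctured tubular neighborhood of $E^\circ$.

Take an algebraic curve which meets $E^\circ$ transversally at a point, and use $z$ as its local parameter. We call its germ the \emph{arc}. Restriction to the arc gives a degenerate pair $(f,g)\in W_n(\Omega)$.
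On the arc, we replace $z$ by a root of $z$ whenever convenient. In particular we may rescale $t$ and $(f,g)$ by rational powers of $z$, since this only twists $V$ by a character of finite order.

\emph{Step 1: the local monodromy.}
The group $G^0$ is semisimple, because $V$ is a summand of a polarizable integral variation of Hodge structure \cite[4.2.9]{Del}.
The monodromy $T$ around $E$ is central in the image of $\pi_1(\mathcal{N})$. So a power of $T$ lies in the center of $G^0$, and $T$ has finite order.
We may thus assume that $T=1$ on the arc. Then $V$ extends across $z=0$ as a polarized variation of Hodge structure \cite{Sch}.

\emph{Step 2: a splitting of $F^2V$.}
Let $\alpha$ be a rational power of $z$ such that $\Delta$ has no root of absolute value $\|\alpha\|$ in $\Omega$. Put
\[
\mathbb{D}_{\inn}=\{|t|<|\alpha|\},\qquad\mathbb{D}_{\out}=\{|t|>|\alpha|\}\cup\{\infty\}.
\]
If $\mathcal{N}$ is small enough, one term of $\Delta$ dominates the others on the circle $|t|=|\alpha|$ at every point of $\mathcal{N}$. Hence
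\[
V_{\inn}=\ker\bigl(V\to H^1(\mathbb{D}_{\out},\cF)\bigr),\qquad V_{\out}=\ker\bigl(V\to H^1(\mathbb{D}_{\inn},\cF)\bigr)
\]
are local subsystems on $\mathcal{N}$, and so they are stable under $G^0$.
The space $V_{\inn}$ is the image of $H^1_c(\mathbb{D}_{\inn},\cF)$. By Poincar\'e duality, $V_{\out}$ is its orthogonal complement for the flat Hermitian form.

We claim that $V_{\inn}$ is a Hodge substructure of the fiber $V_{\lim}$ at $z=0$.
Choose powers $\alpha_1,\alpha_2$ of $z$ with $\|\alpha_1\|<\|\alpha\|<\|\alpha_2\|$, such that $\Delta$ has no root with absolute value in $[\|\alpha_1\|,\|\alpha_2\|]$.
Take the model of $\Pro^1$ over the arc whose special fiber is the union of two lines $C_1$ and $C_2$, with coordinates $t/\alpha_1$ and $t/\alpha_2$.
By Saito's theory \cite{Sai}, the nearby cycle complex $\psi\cF$ underlies, up to a shift, a complex mixed Hodge module, and $H^1(C_1\cup C_2,\psi\cF)=V_{\lim}$ as Hodge structures.
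The map $V\to H^1(\mathbb{D}_{\out},\cF)$ is identified with the restriction to $H^1(C_2\setminus C_1,\psi\cF)$. This is a morphism of mixed Hodge structures, and the claim follows.

Since $V_{\lim}$ is polarized, we get $V=V_{\inn}\oplus V_{\out}$, and the corresponding projector has type $(0,0)$ at $z=0$.
The projector is invariant under $G^0$, so it is a flat section of $\operatorname{End}V$ on a finite \'etale cover of $Z^\circ$. By the theorem of the fixed part \cite[(7.22)]{Sch}, its Hodge components are flat. Hence it has type $(0,0)$ everywhere, and
\[
F^2V=F_{\inn}\oplus F_{\out},\qquad\text{where }F_{\inn}=F^2V\cap V_{\inn},\quad F_{\out}=F^2V\cap V_{\out}.
\]
By the regularity of the Gauss--Manin connection, the forms $\Psi_{t^i}$ have coordinates which are meromorphic in $z$ in a flat frame. So we may regard $F_{\inn}$ and $F_{\out}$ as complementary spaces of polynomials of degree less than $n$, over the field of convergent Laurent series in $z$.

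\emph{Step 3: bounds for the two summands.}
Suppose that $\varphi$ has constant slope $s$ near $\|\alpha\|$. We claim that
\begin{equation}\label{dims}
\begin{aligned}
s>0\text{ and }F_{\out}\neq0\ &\Longrightarrow\ \dim F_{\out}<n-s,\\
s<n\text{ and }F_{\inn}\neq0\ &\Longrightarrow\ \dim F_{\inn}<s.
\end{aligned}
\end{equation}
By the symmetry $t\mapsto1/t$, it suffices to prove the first line.
By linear algebra, $F_{\out}$ contains a polynomial $p\neq0$ with $\deg p\leq n-\dim F_{\out}$.
For small $z\neq0$, the form $\Psi_p$ is exact on $\mathbb{D}_{\inn}\cap C^\circ$. Lemma \ref{primitive} gives functions $a$ and $b$, which are holomorphic in $(t,z)$ for $z\neq0$ and $|t|<|\alpha|$.

The periods of $\eta=\int_0^t\Psi_p$ are combinations, with meromorphic coefficients, of relative periods of an algebraic family. By the regularity of the Gauss--Manin connection, they grow at most polynomially in $1/|z|$ on sectors, uniformly for $|t|=|\alpha|/2$. The same is true of the periods of $\omega$ and $x\omega$, hence of $a$ and $b$.
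By the maximum principle and the Riemann extension theorem, $a$ and $b$ lie in $\C[[z,t/\alpha]][1/z]$.
So they are analytic on the disc $\|t\|<\|\alpha\|$ over $\Omega$, and they satisfy the assumptions of Lemma \ref{zeros}. Thus $\deg p>s$, which proves \eqref{dims}.

\emph{Step 4: the three ways to degenerate.}

\emph{Case A: $\varphi$ has a slope $s$ with $0<s<n$.} Choose $\alpha$ as in Steps 2 and 3 in the corresponding interval of radii. Then \eqref{dims} gives $n=\dim F_{\inn}+\dim F_{\out}<n$, a contradiction.

In the remaining cases we can rescale so that $\varphi(\rho)=\max(1,\rho^n)$. Then $f$ and $g$ are holomorphic at $z=0$, and condition (2) of Definition \ref{nondeg} fails.

\emph{Case B: $\Delta$ does not vanish identically at $z=0$.}
After replacing $t$ by $1/t$ if necessary, $\Delta$ has a root $t_0$ with $0<\|t_0\|<1$. Choose $\alpha$ with $\|t_0\|<\|\alpha\|<1$.
Then $s=0$, so $F_{\inn}=0$ by \eqref{dims}. Hence $\Psi_1$ has a primitive $\eta$ on $\mathbb{D}_{\inn}\cap C^\circ$.
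As $z\to0$, the fibers over $\mathbb{D}_{\inn}$ converge uniformly to one nodal cubic. Let $\gamma$ be its vanishing cycle. The period of $\omega$ on $\gamma$ is holomorphic on $\mathbb{D}_{\inn}$, and it converges uniformly to a constant $\varpi\neq0$.
By Lemma \ref{primitive} (1), the period of $\eta$ on $\gamma$ at $t_0$ is $\varpi c^{-1}t_0^c(1+o(1))\neq0$. This contradicts Lemma \ref{primitive} (3).

\emph{Case C: $\Delta$ vanishes identically at $z=0$.}
At $z=0$ we then have $f=-3Q^2$ and $g=2Q^3$, where $Q\in\C[t]$ has degree $2n$ and $Q(0)\neq0$. Write $\Delta=z^k\Delta_1(t)+O(z^{k+1})$ with $k>0$ and $\Delta_1\neq0$.
Let $U\subset\Pro^1$ be the complement of small discs around $0$, $\infty$ and the zeros of $Q\Delta_1$.
Over $U$, the vanishing cycles $\gamma$ of the nodes at $z=0$ span a local subsystem $\langle\gamma\rangle\subset\cH^\vee$ of rank one.

The monodromy in $z$ acts on each fiber of $\cH^\vee|_U$ by the $k$-th power of the transvection along $\gamma$. So $T-1$ induces an isomorphism $\cH^\vee/\langle\gamma\rangle\to\langle\gamma\rangle$.
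Moreover $H_0(U,\langle\gamma\rangle\otimes\cK^\vee)=0$, since the monodromy around $t=0$ is non-trivial.
Hence the image of $T-1$ on $H_1(U,\cH^\vee\otimes\cK^\vee)$ is the image of $H_1(U,\langle\gamma\rangle\otimes\cK^\vee)$.
As $T=1$ on $V$, every $\Psi_p$ has zero periods on the latter cycles.

As $z\to0$, the period of $\omega$ on $\gamma$ tends to a non-zero constant multiple of $Q^{-1/2}$. Therefore $t^{c-1}pQ^{-1/2}dt$ is exact on $U$, for every $p\in\C[t]$ of degree less than $n$.
The singularities are regular, so there is a rational function $a$ with
\[
a'+\Bigl(\frac ct-\frac{Q'}{2Q}\Bigr)a=\frac pt.
\]
Compare leading terms at each point of $\Pro^1$, using $c\notin\Z$. We find that $a$ is a polynomial of degree less than $n$ which vanishes at the zeros of $Q$.
Such polynomials form a space of dimension less than $n$, whereas $p$ ranges over a space of dimension $n$. This contradiction completes the proof.
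\end{proof}

\section{Elliptic surfaces and good reduction}\label{secshaf}

\begin{definition}
A polarized surface $(Y,L)$ over a number field $K$ has \emph{good reduction outside $S$} if, over the valuation ring in $K$ of each place not in $S$, the surface $Y$ has a smooth projective model to which $L$ extends as a relatively ample line bundle.

An integral variety $B$ over $\overline{\Q}$ has \emph{dense integral points} if it has a model of finite type over some ring $\so_{K,S}$ whose $\so_{K,S}$-points are Zariski dense.
\end{definition}

The latter property passes to resolutions of singularities. By the Chevalley--Weil theorem, it passes to connected finite \'etale covers. By Siegel's theorem, such a variety has no non-constant morphism to a curve with at least three punctures.

Until Theorem \ref{main}, let $B$ be a smooth integral variety over $\overline{\Q}$ with dense integral points. Let $\cY\to B$ be a smooth projective family of regular properly elliptic surfaces, with $\chi(\so)=n$. We replace $B$ by connected finite \'etale covers without further comment.

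We recall the structure of such a family (see \cite{FM}, and \cite[\S3]{OV}, to which one reduces by restricting to curves in $B$).
The relative Iitaka fibration $\phi\colon\cY\to\cC$ is a flat morphism to a $\Pro^1$-bundle over $B$.
The multiple fibers lie over disjoint sections $P_1,\dots,P_r$ of $\cC$, and $\phi^*P_i=m_iM_i$ with constant multiplicities $m_i$.
The fibers of $M_i\to B$ are reduced curves of type $I_k$ with $k\geq0$. On each of them, $\so(M_i)$ has order exactly $m_i$.

The sheaf $\Lambda=(R^1\phi_*\so_{\cY})^{-1}$ is invertible, and its formation commutes with base change.
Where $\phi$ is smooth, the Weierstrass coefficients of the Jacobian are sections $f$ of $\Lambda^4$ and $g$ of $\Lambda^6$.
On each fiber of $\cC\to B$, they extend to the minimal Weierstrass equation of the Jacobian, which is semistable at the points $P_i$. So $f$ and $g$ have neither horizontal nor vertical poles, and they are regular on $\cC$.
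We denote by $j_i\colon B\to\Pro^1$ the $j$-invariant along $P_i$.

\begin{lemma}\label{normalize}
For each $i$, the following hold.
\begin{enumerate}
\item If $m_i\geq6$ and the generic fiber of $M_i\to B$ is smooth, then $M_i\to B$ is smooth.
\item The line bundle $P_i^*\Lambda$ has a trivialization with the following property. Let $\|\cdot\|$ be an absolute value on $\C(B)$ which is trivial on $\C$. If $j_i$ is constant \textup{(}possibly $\infty$\textup{)} or $\|j_i\|\leq1$, then $\max(\|f(P_i)\|,\|g(P_i)\|)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=m_i$. The semi-abelian scheme $A=\Pic^0(M_i/B)$ has the section $\epsilon=\so(M_i)|_{M_i}$, which has order $m$ on every fiber.

For (1), the pair $(A,\epsilon)$ defines a morphism $B\to X_1(m)$. Since $\epsilon$ lies in the identity component, the only cusps in its image are those given by a Tate curve with a generator of $\mu_m$.
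For $m\geq6$, the curve $X_1(m)$ has at least three other cusps. So the morphism is constant by Siegel's theorem, and (1) follows.

For (2), suppose first that $j_i$ is constant. Then $f(P_i)^3$ or $g(P_i)^2$ is a nowhere vanishing section of $P_i^*\Lambda^{12}$. A twelfth root of it is a trivialization in which $f(P_i)$ and $g(P_i)$ are constants, not both zero.

Suppose next that $j_i$ is not constant, and put $A'=A/\langle\epsilon\rangle$.
At the generic point of $B$, a base change of order $m$ at $P_i$ replaces the multiple fiber by the cyclic \'etale cover of $M_i$ defined by $\epsilon$. The Jacobian of this cover is $A'$, so $j(A')=j_i$.
Identify the Lie algebras of $A$ and $A'$ by the isogeny. Then the ratio of discriminants $w=\Delta(A)/\Delta(A')$ is a rational function on $B$.
If $\|j_i\|\leq1$, then both curves have potentially good reduction in residue characteristic $0$, so $\|w\|=1$.

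Along a prime divisor of $B$ where $j_i$ has a pole, $A$ is a Tate curve whose parameter has some order $k>0$, and $\epsilon\in\mu_m$. So the parameter of $A'$ has order $mk$.
It follows that $\Delta(P_i)$ has order $mk$ and $w$ has order $(1-m)k$.
Therefore
\[
\theta=\Delta(P_i)^{m-1}w^m
\]
is a nowhere vanishing section of $P_i^*\Lambda^{12(m-1)}$. We trivialize $P_i^*\Lambda$ by a root of $\theta$.
If $\|j_i\|\leq1$, then $\|\Delta(P_i)\|=1$ in this trivialization, and (2) follows.
\end{proof}

\begin{prop}\label{pair}
Suppose that $r\geq2$, and that there is an integer $m\geq2$ such that, for each $i\in\{1,2\}$, either $m$ divides $m_i$ or $M_i\to B$ is smooth.
Then $\cC$ has a coordinate $t$ with $P_1=0$ and $P_2=\infty$, in which the Jacobian has a Weierstrass equation with constant coefficients.
\end{prop}

\begin{proof}
Trivialize $P_1^*\Lambda$ and $P_2^*\Lambda$ as in Lemma \ref{normalize} (2). The first trivialization identifies $\Lambda$ with $\so(nP_2)$.
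After extracting an $n$-th root, there is a coordinate $t$ with $P_1=0$ and $P_2=\infty$ such that $t^n$ gives the second trivialization.
We obtain a morphism $(f,g)\colon B\to W_n$, with $(f_0,g_0)=(f(P_1),g(P_1))$ and $(f_{4n},g_{6n})=(f(P_2),g(P_2))$.

Let $Z$ be the closure of its image in $\A^{10n+2}$, and suppose that $\dim Z\geq1$.
Put $c=1/m$, and choose a prime $\ell\equiv1\pmod m$. Let $\V$ be the $\ell$-adic version of $V$ on a small dense open subset $Z^\circ\subset Z\cap W_n$. We define everything over a number field $K$ which contains $\mu_m$.

Let $E$ be a divisor at infinity as in Section \ref{secdio}. We claim that $(f,g)$ is degenerate along $E$.
Otherwise, take $\alpha$ and $\beta$ as in Definition \ref{nondeg}. By condition (2) there, each of $j_1$, $j_2$ is either identically $\infty$ or integral along $E$.
Extend the valuation from $\C(Z)$ to $\C(B)$. Lemma \ref{normalize} (2) and condition (1) give $\|\beta\|=\|\beta\alpha^n\|=1$.
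Then all coefficients of $f$ and $g$ are integral along $E$, which is absurd.
So Proposition \ref{degenerate} shows that $[\Gamma:\Gamma_E]=\infty$.

Next we control the ramification. The pullback of $\cK$ to $\cY\setminus(M_1\cup M_2)$ extends as a lisse sheaf across $M_i$ if $m$ divides $m_i$.
Let $\cY^\circ$ be obtained from $\cY$ by removing those of $M_1$, $M_2$ across which it does not extend. These are disjoint and smooth over $B$.
After enlarging $K$ and $S$, all this spreads out over a model of $B$ with dense $\so_{K,S}$-points, where $\ell m$ is invertible in $\so_{K,S}$.
Let $Y^\circ$ be the fiber of $\cY^\circ$ at such a point. The boundary is smooth over $\so_{K,S}$ and $\cK$ is tame, so $H^2_c(Y^\circ_{\overline{K}},\cK)$ is unramified outside $S$.

Since $\phi(Y^\circ)$ is a curve, the term $H^1_c(\phi(Y^\circ_{\overline{K}}),R^1\phi_*\cK)$ of the Leray spectral sequence is a subquotient of this representation.
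On $C^\circ$ we have $R^1\phi_*\cK=\cH\otimes\cK$. The surjection $H^1_c(C^\circ_{\overline{K}},\cH\otimes\cK)\to H^1(\Pro^1_{\overline{K}},\cF)$ factors through that term.
Hence $\V_x$ is unramified outside $S$ for a dense set of $S$-integral points $x\in Z^\circ(K)$.
This contradicts Proposition \ref{dio}. So $Z$ is a point.
\end{proof}

To treat pairwise coprime multiplicities, we need a suitable cover of the base. We use the weighted plane trees of \cite{PZ}.

\begin{lemma}\label{belyi}
Let $p<q<e$ be primes. There is a finite morphism $\beta\colon\Pro^1\to\Pro^1$ over $\overline{\Q}$, unramified outside $0$, $\infty$, $1$, whose ramification indices over these points lie in $\{1,p\}$, $\{1,q\}$, $\{1,e\}$ respectively, and which has at least three unramified points over $\{0,\infty\}$.
\end{lemma}

\begin{proof}
It suffices to find a bicolored plane tree with $e$ edges and positive integer weights on the edges, with the following properties. Each black vertex has total weight $1$ or $p$, each white vertex has total weight $1$ or $q$, and at least three vertices have weight $1$.
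Indeed, replace each edge of weight $w$ by $w$ parallel edges. This gives a dessin of genus $0$ with one face of degree $e$ and all other faces of degree $1$.

Join a black and a white vertex by an edge of weight $w$. Attach $p-w$ leaves to the first and $q-w$ leaves to the second, by edges of weight $1$. This tree has $p+q+1-2w$ edges.
If $e\leq p+q-1$, then $p$ is odd, and $w=(p+q+1-e)/2$ works.

Otherwise write $e-(p+q-1)=j(p+q-2)+k$ with $0\leq k<p+q-2$. The integer $k$ is even if $p$ is odd. Put
\[
i=\lceil k/(p-1)\rceil,\qquad w=1+\tfrac12\bigl(i(p-1)-k\bigr).
\]
If $p=2$, then $w=1$ and $i\leq q-1$. If $p$ is odd, then $w\leq(p-1)/2$ and $i\leq(q-1)/2$. In both cases $i\leq q-w$.
To \emph{expand} a black (resp.\ white) leaf is to attach $p-1$ (resp.\ $q-1$) new leaves to it.
Do the following $j$ times: expand a black leaf, and then expand one of the new white leaves. This does not decrease the number of black leaves. Finally expand $i$ black leaves.
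The resulting tree has $e$ edges and at least $p+q-2w\geq3$ leaves.
\end{proof}

\begin{prop}\label{constant}
Suppose that one of the following holds.
\begin{enumerate}
\item $r=2$ and $\gcd(m_1,m_2)>1$.
\item $r=2$, $m_1\geq6$, and the generic fiber of $M_1\to B$ is smooth.
\item $r\geq3$.
\end{enumerate}
Then the Jacobian fibration of $\cY_b$, together with the points $P_i(b)$ of its base, is independent of $b\in B(\C)$ up to isomorphism.
\end{prop}

\begin{proof}
In case (1), apply Proposition \ref{pair} with $m=\gcd(m_1,m_2)$. In case (2), apply it with $m=m_2$, using Lemma \ref{normalize} (1).

In case (3), the cross-ratios of the $P_i$ are constant by Siegel's theorem.
Suppose first that two multiplicities, say $m_1$ and $m_2$, have a common divisor $m\geq2$. Take the coordinate $t$ given by Proposition \ref{pair}. It remains to show that $t(P_3)$ is constant.
We may write $t(P_3)=\tau_0^m$ with $\tau_0\in\so(B)^\times$.
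The normalized base change $\cY'$ of $\cY$ along $t=\tau^m$ is finite \'etale over $\cY$, by Abhyankar's lemma and purity. So it is a family of regular properly elliptic surfaces with $\chi(\so)=mn\geq2$.

The set $\Xi$ of singular points of its Jacobian is constant in the coordinate $\tau$. It has at least three elements. Indeed, otherwise the $j$-invariant would be constant, and the discriminant would have degree at most $10+10<12mn$.
The family $\cY'$ has multiple fibers of multiplicity $m_3$ over $\tau_0$ and $\zeta_m\tau_0$. We apply Proposition \ref{pair} to these two fibers, and get a second coordinate in which both $\Xi$ and $\tau_0$ are constant.
Since $\#\Xi\geq3$, the two coordinates differ by a constant M\"obius transformation. So $\tau_0$ is constant.

Suppose next that the $m_i$ are pairwise coprime. After reordering, choose primes $p<q<e$ dividing $m_1,m_2,m_3$, and normalize $(P_1,P_2,P_3)=(0,\infty,1)$.
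The normalized base change of $\cY$ along the morphism $\beta$ of Lemma \ref{belyi} is again \'etale over $\cY$.
It has at least three multiple fibers, all over constant points, and two of them have the same multiplicity.
By the previous case, its Jacobian is constant over the source of $\beta$.
The morphism $\beta$ ramifies only over semistable fibers, so $(\beta^*f,\beta^*g)$ is a minimal Weierstrass equation. It is therefore constant up to weighted scaling, and so is $(f,g)$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a number field, $S$ a finite set of places of $K$, and $\Phi$ a polynomial. There are only finitely many $K$-isomorphism classes of polarized regular properly elliptic surfaces $(Y,L)$ over $K$, with Hilbert polynomial $\Phi$ and good reduction outside $S$, which satisfy one of the following conditions.
\begin{enumerate}
\item $Y(\C)$ is not simply connected.
\item $Y_{\C}$ has two multiple fibers, one of which has smooth support and multiplicity at least $6$.
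\end{enumerate}
\end{theorem}

\begin{proof}
By Matsusaka--Mumford \cite{MM} (see also \cite{Kol}), there is an integer $k$, depending only on $\Phi$, with the following property. For every smooth polarized surface with Hilbert polynomial $\Phi$, in any characteristic, the $k$-th power of the polarization is very ample and has no higher cohomology.
The pair $(Y,L^k)$ determines $L$ up to finitely many choices, so we may replace $L$ by $L^k$.

Enlarge $S$ so that $\so_{K,S}$ is a principal ideal domain. The local models of $(Y,L)$ glue to a model over $\so_{K,S}$.
This model gives an $\so_{K,S}$-point of the open subscheme of a fixed Hilbert scheme which parametrizes smooth surfaces embedded by complete linear systems.
In characteristic $0$, the regular properly elliptic surfaces form a union of connected components of this scheme. Let $\mathcal{M}$ be its closure there, and let $\Sigma\subset\mathcal{M}(\so_{K,S})$ be the set of points so obtained.

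We first show that $\Sigma$ gives finitely many isomorphism classes over $\overline{K}$.
Let $B$ be a resolution of an irreducible component of the Zariski closure of $\Sigma$ in $\mathcal{M}_{\overline{\Q}}$. It has dense integral points, and the universal family over it satisfies one of the conditions of Proposition \ref{constant}.
So there are a dense open subset $U\subset\Pro^1_{\C}$ and an elliptic curve $J$ over $U$ such that every complex fiber $\cY_b$ is birational to a $J$-torsor over $U$.
This torsor is killed by the degree $d$ of the polarization on the elliptic fibers. Hence its class comes from the finite group $H^1(U,J[d])$.

Since the $\cY_b$ are minimal, they fall into finitely many isomorphism classes. Their Picard groups are countable, so the polarized fibers fall into countably many classes.
Each class is a constructible subset of $B(\C)$, and therefore one of them contains a dense open subset.
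We apply the same argument to the points of $\Sigma$ outside this class, and conclude by Noetherian induction.

It remains to bound the twists. In characteristic $0$ our surfaces are not ruled, so the scheme of polarized isomorphisms over $\mathcal{M}_{\Q}\times\mathcal{M}_{\Q}$ is finite and unramified \cite{MM}.
After enlarging $S$, the same holds over $\so_{K,S}$.
So two members of $\Sigma$ which are isomorphic over $\overline{K}$ become isomorphic over an extension of bounded degree which is unramified outside $S$.
By the Hermite--Minkowski theorem, they become isomorphic over one finite Galois extension of $K$. The polarized automorphism groups are finite, so only finitely many forms split over that extension. This completes the proof.
\end{proof}

\end{document}
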